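\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mb}{\mathbf}
\newcommand{\un}{\underline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Conventions}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Pseudo-commutativity for operads]{A short proof of the
pseudo-commutativity theorem for operads in $\mb{Cat}$, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{operad, 2-monad, pseudo-commutativity}

\begin{abstract}
We give a short proof of the theorem of Corner and Gurski which produces a
pseudo-commutative 2-monad from an operad in $\mb{Cat}$ with general groups of
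equivariance. We show that five of the seven axioms for a pseudo-commutativity
are redundant for every 2-monad on $\mb{Cat}$, and obtain each of the other two
by evaluating an operadic equation at one list. The argument requires no
calculation in the groups of equivariance, and it yields conditions which are
necessary as well as sufficient. We finish with two examples showing that the
2013 statement of the theorem is false without an equivariance axiom and data
in arity zero.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Two operations $p$ and $q$ commute when, for every matrix of inputs, applying
$q$ to the rows and $p$ to the results has the same effect as applying $p$ to
the columns and $q$ to the results. Linton \cite{linton} studied the algebraic
theories in which all operations commute, and Kock \cite{kock} the
corresponding monads. For structures on categories one expects an isomorphism
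between the two results. Hyland and Power \cite{HP} axiomatized this as a
pseudo-commutativity, an invertible modification subject to seven axioms, and
used it to put a pseudo-closed structure on the 2-category of algebras.

The main theorem of Corner and Gurski's preprint \cite[Theorem 4.4]{CG13}
concerns the 2-monad of an operad $P$ in $\mb{Cat}$ with groups of equivariance
$G(n)$. It builds a pseudo-commutativity out of elements $t_{m,n} \in G(mn)$
lifting matrix transposition, together with isomorphisms $\lambda_{p,q}$ in $P$.
As printed there, the theorem is false. Guillou, May, Merling, and Osorno
\cite{GMMO} found that an equivariance axiom was missing, and Corner and Gurski
have since given a revised theorem \cite[Theorem 17.14]{CG26} and withdrawn the
affected results. The data must also be supplied in arity zero. It is the
theorem with these two corrections that we prove, for all groups of
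equivariance and with no restriction on $P$.

The formula for the pseudo-commutativity is Corner and Gurski's. What we
simplify is the proof that it works, in two ways. First, the three strength
axioms and the two unit axioms follow from the rest of the definition for any
2-monad on $\mb{Cat}$, so they never have to be checked for an operad. Second,
we regard the morphisms of $P$ as operations on algebras, rather than as
representatives of equivalence classes. A group element then does nothing but
reorder a list of inputs, and each multiplication axiom becomes, term by term,
an equation in $P$ evaluated at a list. As a result the equations imposed on
the $t_{m,n}$ in \cite{CG13} can all be dropped, as can the unit condition on
$\lambda$. Every step is reversible, so the three remaining conditions are
necessary. Any valid set of hypotheses for the same formula therefore implies
ours. Our claim to cover revised versions of the theorem rests on this
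converse; we have made a line-by-line comparison only with \cite{CG13}.

Several ingredients have precedents. Hyland and Power knew that any two of
their strength axioms imply the third, and Corner and Gurski observed that
these axioms are immediate for their formula. Our treatment of the unit axioms
is the idempotent argument which shows that a braiding is trivial on the unit
object \cite{JS}. Slattery \cite{slattery} works with pseudo-commutativity in
terms of Kleisli extension, and Perutka \cite{perutka} describes it for Lawvere
2-theories by coherent 2-cells between commuting operations.

Section 1 fixes a notation for operads acting on their algebras. Section 2
reduces the seven axioms to two. Section 3 proves the main theorem, deduces
the symmetric and contractible cases, and gives the counterexamples to the
uncorrected statement.

\section{Operads in $\mb{Cat}$ and their algebras}

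This section recalls the objects which appear in the theorem, and introduces
the notation in which we will calculate.

\begin{conv}
The following will be in force throughout.
\begin{itemize}
\item Arities range over all natural numbers, including $0$. Algebras and
their maps are strict.
\item We write $(x_i)_i$ for a list $(x_1,\ldots,x_n)$. A list with several
indices is ordered lexicographically, with the leftmost outer subscript varying
most slowly. Thus $(x_{ij})_{ij}$ reads a matrix by rows and $(x_{ij})_{ji}$
reads it by columns.
\item A permutation $\sigma$ acts on a list by moving the entry in position $i$
to position $\sigma(i)$.
\item An underlined entry, or string of entries, in an operadic composite is
repeated as often as the arities require.
\item An object used where a morphism is expected stands for its identity
morphism. The component of a natural transformation $\alpha$ at $a$ is written
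$\alpha(a)$.
\end{itemize}
\end{conv}

The symmetric groups form an operad $\Sigma$. The permutation
$\mu(\sigma;\sigma_1,\ldots,\sigma_n)$ cuts a list into $n$ consecutive blocks,
applies $\sigma_i$ inside the $i$th block, and then permutes the blocks by
$\sigma$.

\begin{Defi}[\cite{CG13}]
An \emph{action operad} $\mb{G}$ is a non-symmetric operad of sets in which
each $G(n)$ is a group, with identity $e_n$, together with an operad map
$\pi \colon G \to \Sigma$ consisting of homomorphisms, such that
\[
\mu(g;f_1,\ldots,f_n)\,\mu(g';f'_1,\ldots,f'_n)
=\mu(gg';f_{\pi(g')(1)}f'_1,\ldots,f_{\pi(g')(n)}f'_n)
\]
whenever the arities match. The group $G(n)$ acts on lists of length $n$
through $\pi$. A \emph{$\mb{G}$-operad} in $\mb{Cat}$ is a non-symmetric operad
$P$ in $\mb{Cat}$ with a right action of $G(n)$ on each $P(n)$ such that, on
objects and on morphisms,
\[
\mu(p\cdot g;q_1\cdot h_1,\ldots,q_n\cdot h_n)
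=\mu\big(p;g\cdot(q_1,\ldots,q_n)\big)\cdot\mu(g;h_1,\ldots,h_n).
\]
When $\mb{G}=\Sigma$ we call $P$ a \emph{symmetric operad}.
\end{Defi}

\begin{Defi}
A \emph{$P$-algebra} is a category $X$ with functors $P(n)\times X^n\to X$,
written $(p,x)\mapsto p(x)$, such that $\id\in P(1)$ acts as the identity and
\begin{align}
(p\cdot g)(x)&=p(g\cdot x),\label{act}\\
\mu(p;q_1,\ldots,q_l)(x_{ij})_{ij}&=p\big(q_i(x_{ij})_j\big)_i\label{comp}
\end{align}
on objects and on morphisms.
\end{Defi}

The 2-monad $\un{P}$ associated to $P$ is the free algebra 2-monad
\[
\un{P}(A)=\coprod_n P(n)\times_{G(n)}A^n,
\]
whose $n$th summand is the coequalizer identifying $(p\cdot g,a)$ with
$(p,g\cdot a)$; see \cite{may,CG13}. We write $\gen{a}$ for the generator
$\eta(a)=[\id;a]$, so that $[p;a_1,\ldots,a_n]$ becomes $p\gen{a_i}_i$. Every
object of $\un{P}(A)$ has this form, since taking objects preserves colimits of
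categories.

\begin{Defi}
For morphisms $\varphi,\psi$ of $P(k)$, not necessarily parallel, we write
$\varphi\equiv\psi$ if $\varphi(x)=\psi(x)$ for every list $x$ of $k$ objects
in every $P$-algebra.
\end{Defi}

Equal morphisms are of course related by $\equiv$. The next lemma is needed
only for converse statements.

\begin{lem}\label{generic}
Let $C$ be the discrete category on $k$ distinct objects $c_1,\ldots,c_k$.
\begin{enumerate}
\item We have $\varphi\equiv\psi$ if and only if
$\varphi\gen{c_i}_i=\psi\gen{c_i}_i$ in $\un{P}(C)$.
\item If $P$ is symmetric, then $p\mapsto p\gen{c_i}_i$ is an isomorphism from
$P(k)$ onto a summand of $\un{P}(C)$, and hence $\equiv$ is equality.
\end{enumerate}
\end{lem}

\begin{proof}
Any list of $k$ objects in an algebra is the image of the list of generators
under an algebra map out of $\un{P}(C)$, which proves the first claim. The
second holds because the orbit of $(c_i)_i$ in $C^k$ is a free transitive
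$\Sigma_k$-set.
\end{proof}

\section{Basic properties of pseudo-commutativities}

In this section $(T,\mu,\eta)$ is any 2-monad on $\mb{Cat}$. We write out the
axioms of Hyland and Power in components, and show that only two of them are
needed.

For a functor $f\colon A\to TC$ put $f^\dagger=\mu_C\circ Tf\colon TA\to TC$,
and define $\alpha^\dagger$ by the same formula for a natural transformation
$\alpha$ between such functors. The 2-monad laws give
\begin{equation}\label{kleisli}
\alpha^\dagger(\eta a)=\alpha(a),\qquad
f^\dagger\circ Tg=(f\circ g)^\dagger,\qquad
\eta^\dagger=1.
\end{equation}
The \emph{strength} $s\colon A\times TB\to T(A\times B)$ and the
\emph{costrength} $s^*\colon TA\times B\to T(A\times B)$ are defined by
\[
s(a,-)=T(a,-),\qquad s^*(-,b)=T(-,b),
\]
where $(a,-)\colon B\to A\times B$ and $(-,b)\colon A\to A\times B$ insert a
fixed coordinate. By naturality of $\eta$,
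\begin{equation}\label{seta}
s(a,\eta b)=\eta(a,b)=s^*(\eta a,b).
\end{equation}
We obtain two 2-natural families of functors $TA\times TB\to T(A\times B)$,
\[
L=s^\dagger\circ s^*,\qquad R=(s^*)^\dagger\circ s.
\]
An invertible modification $\gamma$ from $L$ to $R$ consists of isomorphisms
$\gamma(u,v)\colon L(u,v)\to R(u,v)$, natural in $u\in TA$ and $v\in TB$, such
that
\begin{equation}\label{modif}
\gamma\big(Tf(u),Tg(v)\big)=T(f\times g)\big(\gamma(u,v)\big)
\end{equation}
for all functors $f\colon A\to A'$ and $g\colon B\to B'$.

\begin{Defi}[\cite{HP}]
A \emph{pseudo-commutativity} on $T$ is an invertible modification $\gamma$
from $L$ to $R$ which satisfies the following axioms for all objects $a\in A$,
$b\in B$, $c\in C$, $u\in TA$, $v\in TB$, $w\in TC$, $U\in T^2A$, and
$V\in T^2B$.
\begin{align}
\gamma\big(s(a,v),w\big)&=s\big(a,\gamma(v,w)\big)\tag{S1}\\
\gamma\big(u,s(b,w)\big)&=\gamma\big(s^*(u,b),w\big)\tag{S2}\\
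\gamma\big(u,s^*(v,c)\big)&=s^*\big(\gamma(u,v),c\big)\tag{S3}\\
\gamma(\eta a,v)&=1\tag{U1}\\
\gamma(u,\eta b)&=1\tag{U2}\\
\gamma(\mu_AU,v)&=(s^*)^\dagger\big(\gamma(U,v)\big)\circ
  \gamma^\dagger\big(s^*(U,v)\big)\tag{M1}\\
\gamma(u,\mu_BV)&=\gamma^\dagger\big(s(u,V)\big)\circ
  s^\dagger\big(\gamma(u,V)\big)\tag{M2}
\end{align}
It is \emph{symmetric} if $T\kappa\big(\gamma(v,u)\big)\circ\gamma(u,v)=1$,
where $\kappa\colon B\times A\to A\times B$ exchanges the factors.
\end{Defi}

These are, in order, the seven axioms of \cite[Definition 4.2]{CG13}. The last
two are usually drawn as pasting diagrams. Each diagram has two nonidentity
cells, and their components are the two factors displayed above.

\begin{prop}\label{two}
An invertible modification from $L$ to $R$ is a pseudo-commutativity if and
only if it satisfies \textup{(M1)} and \textup{(M2)}.
\end{prop}

\begin{proof}
Axiom (S1) is \eqref{modif} for the functors $(a,-)$ and $1$, and (S3) is
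\eqref{modif} for $1$ and $(-,c)$. Again by \eqref{modif}, both sides of (S2)
equal $T\iota\big(\gamma(u,w)\big)$, where $\iota(a,c)=(a,b,c)$.

For (U1), put $u=\eta a$ and apply (M1) to $U=\eta(u)=T\eta(u)$. The left side
is $\gamma(u,v)$. By \eqref{kleisli}, \eqref{seta}, and \eqref{modif}, so is
each factor on the right:
\begin{align*}
\gamma^\dagger\big(s^*(\eta u,v)\big)
 &=\gamma^\dagger\big(\eta(u,v)\big)=\gamma(u,v),\\
(s^*)^\dagger\big(\gamma(T\eta(u),v)\big)
 &=\big(s^*\circ(\eta\times1)\big)^\dagger\big(\gamma(u,v)\big)
  =\eta^\dagger\big(\gamma(u,v)\big)=\gamma(u,v).
\end{align*}
Thus $\gamma(u,v)$ is an invertible idempotent, and so an identity. Exchanging
the two variables derives (U2) from (M2).
\end{proof}

\section{Pseudo-commutativity for operads}

We now take $T=\un{P}$ for a $\mb{G}$-operad $P$ in $\mb{Cat}$. The
constructions of the previous section become
\begin{equation}\label{rules}
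\begin{aligned}
f^\dagger\big(p\gen{a_i}_i\big)&=p\big(f(a_i)\big)_i,&\qquad
s\big(a,q\gen{b_j}_j\big)&=q\gen{a,b_j}_j,\\
\alpha^\dagger\big(p\gen{a_i}_i\big)&=p\big(\alpha(a_i)\big)_i,&
s^*\big(p\gen{a_i}_i,b\big)&=p\gen{a_i,b}_i,
\end{aligned}
\end{equation}
where the formulas for $f^\dagger$, $s$, and $s^*$ hold on morphisms as well as
objects. Let $\tau_{m,n}\in\Sigma_{mn}$ be the transposition of matrices,
\[
\tau_{m,n}\cdot(x_{ij})_{ji}=(x_{ij})_{ij}\qquad(1\le i\le n,\ 1\le j\le m).
\]

\begin{thm}\label{main}
Let $P$ be a $\mb{G}$-operad in $\mb{Cat}$. Suppose that for all $m,n\ge0$ we
have an element $t_{m,n}\in G(mn)$ with $\pi(t_{m,n})=\tau_{m,n}$, and
isomorphisms
\[
\lambda_{p,q}\colon\mu(p;\un{q})\cdot t_{m,n}\longrightarrow\mu(q;\un{p})
\]
natural in $p\in P(n)$ and $q\in P(m)$. Then the formula
\begin{equation}\label{gamma}
\gamma\big(p\gen{a_i}_i,\,q\gen{b_j}_j\big)=\lambda_{p,q}\gen{a_i,b_j}_{ji}
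\end{equation}
defines a pseudo-commutativity on $\un{P}$ if and only if the following three
conditions hold.
\begin{itemize}
\item[(E)] For $p\in P(n)$, $q\in P(m)$, $g\in G(n)$, and $h\in G(m)$,
\[
\lambda_{p\cdot g,\,q\cdot h}\equiv\lambda_{p,q}\cdot\mu(h;\un{g}).
\]
\item[(C1)] For $p\in P(l)$, $q_i\in P(m_i)$, and $r\in P(n)$, with
$d=\mu(t_{n,l};\un{e_{m_1},\ldots,e_{m_l}})$,
\[
\lambda_{\mu(p;q_1,\ldots,q_l),\,r}\equiv
\mu(\lambda_{p,r};\un{q_1,\ldots,q_l})\circ
\big(\mu(p;\lambda_{q_1,r},\ldots,\lambda_{q_l,r})\cdot d\big).
\]
\item[(C2)] For $p\in P(l)$, $q\in P(m)$, and $r_j\in P(n_j)$, with
$d'=\mu(e_m;t_{n_1,l},\ldots,t_{n_m,l})$,
\[
\lambda_{p,\,\mu(q;r_1,\ldots,r_m)}\equiv
\mu(q;\lambda_{p,r_1},\ldots,\lambda_{p,r_m})\circ
\big(\mu(\lambda_{p,q};\un{r_1},\ldots,\un{r_m})\cdot d'\big),
\]
where each $r_j$ is repeated $l$ times.
\end{itemize}
In particular, it suffices that these hold as equalities in $P$.
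\end{thm}

\begin{proof}
We show that (E) says that $\gamma$ is well defined, that (C1) says (M1), and
that (C2) says (M2). The displayed calculations use only \eqref{act},
\eqref{comp}, \eqref{rules}, and \eqref{gamma}.

\emph{Condition} (E). Put $u=p\gen{a_i}_i$, $v=q\gen{b_j}_j$, and
$x=(\gen{a_i,b_j})_{ji}$. On objects and on morphisms we have
\begin{align*}
L(u,v)&=p\big(q\gen{a_i,b_j}_j\big)_i=\big(\mu(p;\un{q})\cdot t_{m,n}\big)(x),\\
R(u,v)&=q\big(p\gen{a_i,b_j}_i\big)_j=\mu(q;\un{p})(x).
\end{align*}
So the morphisms $\lambda_{p,q}(x)$ form a natural isomorphism between the
composites of $L$ and $R$ with
\[
\coprod_{n,m}P(n)\times A^n\times P(m)\times B^m\longrightarrow TA\times TB.
\]
Since $\mb{Cat}$ is cartesian closed, this functor is the quotient by the
groups $G(n)\times G(m)$. A natural isomorphism is a functor into a category of
isomorphisms, and the source and target of ours already factor through the
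quotient. It therefore descends exactly when its components at
$(p\cdot g,a,q\cdot h,b)$ and $(p,g\cdot a,q,h\cdot b)$ agree. These components
are
\[
\lambda_{p\cdot g,\,q\cdot h}(x)\qquad\text{and}\qquad
\lambda_{p,q}\big(\mu(h;\un{g})\cdot x\big)
=\big(\lambda_{p,q}\cdot\mu(h;\un{g})\big)(x),
\]
the two sides of (E) evaluated at $x$. When $\gamma$ is well defined it is a
modification, because for functors $f,f'$ both sides of \eqref{modif} are
$\lambda_{p,q}\gen{fa_i,f'b_j}_{ji}$.

\emph{Condition} (C1). Write $U=p\gen{u_i}_i$ with $u_i=q_i\gen{a_{ij}}_j$, and
$v=r\gen{b_k}_k$. Put $x_{ijk}=\gen{a_{ij},b_k}$ and $x=(x_{ijk})_{kij}$. The
element $d$ transposes the blocks indexed by $(k,i)$, so
$d\cdot x=(x_{ijk})_{ikj}$. The three terms of (M1) are
\begin{align*}
\gamma(\mu_AU,v)&=\lambda_{\mu(p;q_1,\ldots,q_l),\,r}(x),\\
(s^*)^\dagger\big(\gamma(U,v)\big)
 &=\lambda_{p,r}\big(q_i(x_{ijk})_j\big)_{ki}
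  =\mu(\lambda_{p,r};\un{q_1,\ldots,q_l})(x),\\
\gamma^\dagger\big(s^*(U,v)\big)
 &=p\big(\lambda_{q_i,r}(x_{ijk})_{kj}\big)_i
  =\mu(p;\lambda_{q_1,r},\ldots,\lambda_{q_l,r})(d\cdot x).
\end{align*}
By \eqref{act}, these are the three terms of (C1) evaluated at $x$.

\emph{Condition} (C2). Write $u=p\gen{a_i}_i$, and $V=q\gen{v_j}_j$ with
$v_j=r_j\gen{b_{jk}}_k$. Put $x_{ijk}=\gen{a_i,b_{jk}}$ and
$x=(x_{ijk})_{jki}$. The element $d'$ transposes $(k,i)$ for each fixed $j$, so
$d'\cdot x=(x_{ijk})_{jik}$. The three terms of (M2) are
\begin{align*}
\gamma(u,\mu_BV)&=\lambda_{p,\,\mu(q;r_1,\ldots,r_m)}(x),\\
\gamma^\dagger\big(s(u,V)\big)
 &=q\big(\lambda_{p,r_j}(x_{ijk})_{ki}\big)_j
  =\mu(q;\lambda_{p,r_1},\ldots,\lambda_{p,r_m})(x),\\
s^\dagger\big(\gamma(u,V)\big)
 &=\lambda_{p,q}\big(r_j(x_{ijk})_k\big)_{ji}
  =\mu(\lambda_{p,q};\un{r_1},\ldots,\un{r_m})(d'\cdot x).
\end{align*}
These are the three terms of (C2) evaluated at $x$.

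Evaluation at $x$ is a functor, so the three conditions make $\gamma$ an
invertible modification satisfying (M1) and (M2). By Proposition \ref{two} it
is a pseudo-commutativity. For the converse, in each of the three steps take
the $a$'s and the $b$'s to be distinct symbols, and $A$ and $B$ to be the
discrete categories on them. Then $x$ lists each generator of $T(A\times B)$
exactly once, and Lemma \ref{generic} turns equality at $x$ into $\equiv$.
\end{proof}

\begin{rem}\label{compare}
Read as equalities, (C1) and (C2) are the two commutative diagrams of
\cite[Theorem 4.4]{CG13} with their identity edges contracted. That theorem
omits (E), and imposes its hypotheses in positive arities only. It also assumes
that $t_{1,n}=e_n=t_{n,1}$, that $\lambda_{p,\id}=1$, and that
\begin{align}
\mu(e_l;t_{n,m_1},\ldots,t_{n,m_l})\,d&=t_{n,\,m_1+\cdots+m_l},\label{t1}\\
\mu(t_{m,l};\un{e_{n_1}},\ldots,\un{e_{n_m}})\,d'
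 &=t_{n_1+\cdots+n_m,\,l},\label{t2}
\end{align}
where we have ordered the subscripts as they appear in those diagrams. None of
these further assumptions was used above.
\end{rem}

The same method settles the question of symmetry, and sharpens
\cite[Theorem 4.6]{CG13} to an equivalence.

\begin{cor}\label{symm}
The pseudo-commutativity of Theorem \ref{main} is symmetric if and only if
$\lambda_{q,p}\circ(\lambda_{p,q}\cdot t_{n,m})\equiv1_{\mu(p;\un{q})}$ for all
$p\in P(n)$ and $q\in P(m)$.
\end{cor}

\begin{proof}
Let $u=p\gen{a_i}_i$ and $v=q\gen{b_j}_j$. At the list $(\gen{a_i,b_j})_{ij}$,
the morphism $\lambda_{p,q}\cdot t_{n,m}$ evaluates to $\gamma(u,v)$ and
$\lambda_{q,p}$ evaluates to $T\kappa\big(\gamma(v,u)\big)$. This gives one
implication, and Lemma \ref{generic} gives the other.
\end{proof}

For symmetric operads, the theorem accounts for every pseudo-commutativity.

\begin{cor}\label{all}
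Let $P$ be a symmetric operad. Then \eqref{gamma} is a bijection between
pseudo-commutativities on $\un{P}$ and families of natural isomorphisms
$\lambda$ satisfying \textup{(E)}, \textup{(C1)}, and \textup{(C2)} as
equalities, with $t_{m,n}=\tau_{m,n}$.
\end{cor}

\begin{proof}
Let $\gamma$ be a pseudo-commutativity, and take the discrete categories
$A=\{1,\ldots,n\}$ and $B=\{1,\ldots,m\}$. By the second part of Lemma
\ref{generic}, there is a unique natural isomorphism $\lambda$ with
$\gamma(p\gen{i}_i,q\gen{j}_j)=\lambda_{p,q}\gen{i,j}_{ji}$. Applying
\eqref{modif} to the functors $i\mapsto a_i$ and $j\mapsto b_j$ gives
\eqref{gamma} in general. The claim now follows from Theorem \ref{main}, since
$\equiv$ is equality.
\end{proof}

Recall that $P$ is \emph{contractible} if each $P(n)$ is nonempty and has
exactly one morphism from any object to any other.

\begin{cor}\label{contr}
Let $P$ be a contractible $\mb{G}$-operad. Suppose that the $\tau_{m,n}$ have
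lifts $t_{m,n}$ which satisfy \eqref{t1}, \eqref{t2}, and
\begin{equation}\label{t0}
\mu(g;\un{h})\,t_{m,n}=t_{m,n}\,\mu(h;\un{g})\qquad(g\in G(n),\ h\in G(m)).
\end{equation}
Then $\un{P}$ has a pseudo-commutativity, which is symmetric if
$t_{m,n}t_{n,m}=e_{mn}$ for all $m,n$. The 2-monad of a contractible symmetric
operad has exactly one pseudo-commutativity, and it is symmetric.
\end{cor}

\begin{proof}
There is only one choice of $\lambda$. The two sides of each of (E), (C1), and
(C2) have the same target by the operad axioms, and the same source by
\eqref{t0}, \eqref{t1}, and \eqref{t2} respectively. Hence they are equal. The
same reasoning verifies the condition of Corollary \ref{symm} when
$t_{m,n}t_{n,m}=e_{mn}$.

In $\Sigma$, both sides of \eqref{t0} send $(x_{ij})_{ji}$ to
$(x_{g^{-1}(i),h^{-1}(j)})_{ij}$, both sides of \eqref{t1} change the order
$kij$ to $ijk$, and both sides of \eqref{t2} change $jki$ to $ijk$. We also
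have $\tau_{m,n}\tau_{n,m}=e_{mn}$. Uniqueness follows from Corollary
\ref{all}.
\end{proof}

We end by showing that neither correction to \cite[Theorem 4.4]{CG13} can be
omitted. The first example concerns arity zero.

\begin{example}
Let $P$ be the symmetric operad with $P(0)$ discrete on two objects $c,c'$,
with $P(1)=\{\id\}$, and with $P(n)$ empty for $n\ge2$. Taking $t=\tau$ and
$\lambda_{\id,\id}=1$ satisfies, in positive arities, all the conditions of
Theorem \ref{main} and Remark \ref{compare}. But $L(c,c')=c$ and $R(c,c')=c'$
are distinct objects of the discrete category $\un{P}(1)$, so $\un{P}$ has no
pseudo-commutativity.
\end{example}

The second concerns (E). Let $\mb{Br}$ be the action operad of braid groups, in
which $\mu(g;h_1,\ldots,h_n)$ replaces the $i$th strand of $g$ by the braid
$h_i$. Let $Q$ be the contractible $\mb{Br}$-operad whose objects in arity $n$
are the braids on $n$ strands, with the action given by right multiplication.
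Its algebras are the braided strict monoidal categories. The following
contradicts \cite[Theorem 4.11]{CG13}. The error is acknowledged in
\cite{CG26}; compare also \cite[Example 3.16]{perutka}.

\begin{prop}
The operad $Q$ has data $(t,\lambda)$ in all arities satisfying \textup{(C1)},
\textup{(C2)}, and the further assumptions listed in Remark \ref{compare}.
Nevertheless $\un{Q}$ has no pseudo-commutativity.
\end{prop}

\begin{proof}
For the first claim we follow \cite{CG13}. Each permutation underlies exactly
one positive braid in which no two strands cross more than once \cite{EM}. Let
$t_{m,n}$ be this braid for $\tau_{m,n}$, so that $t_{1,n}=e_n=t_{n,1}$. Label
strands by $(i,j,k)$ as in the proof of Theorem \ref{main}. Both factors on the
left of \eqref{t1} are positive and cross each pair of strands at most once.
The factor $d$ keeps strands with equal $i$ in order, and so does not cross
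them, while the other factor crosses only strands with equal $i$. The product
therefore crosses each pair at most once. It has the same permutation as the
right side, which proves \eqref{t1}. The same argument with $j$ in place of $i$
proves \eqref{t2}. The conditions on $\lambda$ then hold by contractibility.

For the second claim, assign to the morphism $y\to z$ of $Q(n)$ the exponent
sum of $zy^{-1}$ in the standard generators. This is invariant under right
multiplication, so it defines a functor $\epsilon$ from $\un{Q}(1)$ to the
group $\mathbb{Z}$. Let $\sigma$ be the positive generator on two strands. The
morphism $e_2\to\sigma$ determines an endomorphism $\varphi$ of the object
$u=[e_2;*,*]$ of $\un{Q}(1)$. The braid $\mu(\sigma;e_2,e_2)$ has four positive
crossings and $\mu(e_2;\sigma,\sigma)$ has two, so
\[
\epsilon\big(L(\varphi,u)\big)=4,\qquad\epsilon\big(R(\varphi,u)\big)=2.
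\]
Any natural transformation $\gamma$ from $L$ to $R$ would satisfy
$\gamma(u,u)\circ L(\varphi,u)=R(\varphi,u)\circ\gamma(u,u)$, and applying
$\epsilon$ would give $4=2$.
\end{proof}

\end{document}
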